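\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{The integral cohomology of the mapping class group\\ in its cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
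\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\begin{abstract}
Consider the pure mapping class group of a genus $g\geq 2$ surface with $b\geq 1$ boundary components and $n$ marked points. We prove that its integral cohomology vanishes in its cohomological dimension if and only if either $b+n\leq g$, or $b+n=g+1$ and $g$ is not a power of $2$. We also prove that $H^{4g-4+n}(\M_{g,n};\Q)=0$ for $g\geq 3$ and $1\leq n\leq g+2$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Mod_{g,b}^n$ be the mapping class group of an oriented surface of genus $g\geq 2$ with $b$ boundary components and $n$ marked points, all fixed pointwise. We omit $n$ when it is zero. For $b+n\geq1$, Harer \cite{Ha} showed that the virtual cohomological dimension of this group is
\[\nu=4g-4+2b+n.\]
If $b\geq 1$ the group is torsion-free, so $\nu$ is its cohomological dimension. If $b=0$ it has the rational cohomology of the moduli space $\M_{g,n}$.

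Church--Farb--Putman \cite{CFP} proved that $H^{4g-2}(\Mod_{g,1};\Z)=0$, and that $\M_g$ and $\M_{g,1}$ have no rational cohomology in their virtual cohomological dimensions. The rational statements were found independently by Morita--Sakasai--Suzuki \cite{MSS}. Our main theorem determines exactly which surfaces with boundary have this integral vanishing property.

\begin{theorem}\label{theorem:main}
Let $g\geq 2$, $b\geq 1$ and $n\geq 0$.
\begin{enumerate}
\item[(i)] If $b+n\leq g$, then $H^\nu(\Mod_{g,b}^n;\Z)=0$.
\item[(ii)] If $b+n=g+1$, then $H^\nu(\Mod_{g,b}^n;\Z)$ is $\Z/2$ when $g$ is a power of $2$, and is $0$ otherwise.
\item[(iii)] If $b+n\geq g+2$, then $H^\nu(\Mod_{g,b}^n;\Z)$ surjects onto $\Z/2$.
\end{enumerate}
\end{theorem}

With rational coefficients, vanishing continues past the integral threshold.

\begin{theorem}\label{theorem:rational}
If $g\geq 3$ and $1\leq n\leq g+2$, then $H^{4g-4+n}(\M_{g,n};\Q)=0$.
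\end{theorem}

The case $n=2$ is due to Wong \cite[Theorem 4.1]{Wo}. Brendle--Broaddus--Putman \cite[\S1]{BBP} suggested that rational vanishing should hold whenever $g\gg b+n$, and Theorem~\ref{theorem:main} confirms this. Integral calculations in low genus can be found in \cite{ABE,BBK}. The hypothesis $g\geq 3$ in Theorem~\ref{theorem:rational} is needed, since Chan's calculations \cite{Ch} show that $H^8(\M_{2,4};\Q)\neq0$. For $g\geq 3$ we do not determine the first $n$ at which the rational group is nonzero.

Both theorems rest on a result with twisted coefficients. Let $S$ be the closed surface of genus $g$ and let $V=H_1(S;\Z)$.

\begin{theorem}\label{theorem:twisted}
If $r<g$, then $H^{4g-2}(\Mod_{g,1};V^{\otimes r})=0$. The vector space $H^{4g-2}(\Mod_{g,1};V^{\otimes g})\otimes\F_2$ has dimension $(g-1)!$.
\end{theorem}

Like \cite{CFP}, we start from Broaddus's presentation \cite{Br} of the Steinberg module. We derive from it a family of relations indexed by sequences of $0$'s and $1$'s. These relations can be written using derivations of a free algebra, and a filtration of that algebra controls their alternating sum.

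Several other ideas are borrowed. Our mod $2$ classes are functionals on the quotient of the Steinberg module studied by Fullarton--Putman \cite{FP}. Lemma~\ref{lemma:essential} is an analogue of \'Ecalle's reconstitution of a bialternal polynomial from its essential part \cite{Ec}, and its proof uses the infinitesimal braid relations in the manner of Ihara \cite{Ih}. Bounding a rational solution space by reducing mod $2$, as in \S\ref{section:rational}, is also a feature of the recent proof of the Deligne--Drinfeld conjecture; see \cite{Wi}. Finally, Theorem~\ref{theorem:twisted} is parallel to the vanishing of the top cohomology of $\SL(n,\Z)$ with coefficients in small algebraic representations \cite{CP}.

\section{Background}
Fix a point $\ast\in S$, and let $G$ be the mapping class group of $(S,\ast)$.

\para{Duality}
Harer \cite{Ha} proved that $\Mod_{g,1}$ is a duality group of dimension $4g-2$. Its dualizing module is the \emph{Steinberg module} $\St_g$, the homology of the curve complex of $S$ in degree $2g-2$. The action on $\St_g$ factors through $G$, and the point-pushing subgroup of $G$ acts trivially. For a $G$-module $M$ we thus have
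\[H^{4g-2}(\Mod_{g,1};M)\cong C(M),\qquad\text{where } C(M)=(\St_g\otimes M)_G.\]
The functor $C$ is right exact.

Set $m=b+n-1$. Capping $b-1$ boundary components exhibits $\Mod_{g,b}^n$ as a central extension of $\Mod_{g,1}^m$ by $\Z^{b-1}$. The kernel of $\Mod_{g,1}^m\to\Mod_{g,1}$ is the fundamental group of the ordered configuration space $\Conf_m(S-\ast)$, which is aspherical of cohomological dimension $m$. Put $M_m=H^m(\Conf_m(S-\ast);\Z)$. The top corners of the Hochschild--Serre spectral sequences give
\begin{equation}\label{eq:duality}
H^\nu(\Mod_{g,b}^n;\Z)\cong C(M_{b+n-1}),\qquad H^{4g-4+n}(\M_{g,n};\Q)\cong C(M_{n-1})\otimes\Q.
\end{equation}
For the second isomorphism we cap the last boundary component as well.

\para{Configuration spaces}
We describe $M_m$ following Moriyama \cite{Mo}. By Poincar\'e duality it is the Borel--Moore homology group $H_m(S^m,\Delta)$, where $\Delta$ is the set of tuples with two equal entries or with an entry equal to $\ast$.

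Let $\alpha_1,\ldots,\alpha_r$ be loops at $\ast$, and let $w_1,\ldots,w_r$ be words which together use each of the letters $1,\ldots,m$ once. We write $[\alpha_1|w_1]\cdots[\alpha_r|w_r]\in M_m$ for the cycle in which the points named in $w_i$ lie on $\alpha_i$, in the order given by $w_i$. It is parametrized by a product of simplices in $[0,1]^m$, and we orient it as a subset of this cube. The order of the factors is therefore irrelevant. Inside any such product we have
\begin{equation}\label{eq:simplices}
[\alpha\beta|w]=\sum_{w=w'w''}[\alpha|w'][\beta|w''],\qquad [\alpha|ij]+[\alpha|ji]=[\alpha|i][\alpha|j],
\end{equation}
where factors with an empty word are dropped.

These products span $M_m$. To see this, divide $S-\ast$ into $2g$ open arcs and an open disk. The configurations with exactly $j\geq1$ points in the disk form a disjoint union of copies of $\R^{m-j}\times\Conf_j(\R^2)$. These have no Borel--Moore homology in degrees $\leq m$, because $\Conf_j(\R^2)$ has no cohomology in degrees $\geq j$. So $M_m$ is spanned by the components of the closed stratum $j=0$.

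Let $M_m^{(r)}$ be the span of the products with at least $r$ nonempty words. By \eqref{eq:simplices}, a product with $r$ factors is additive in each loop modulo $M_m^{(r+1)}$. Hence $M_m^{(r)}/M_m^{(r+1)}$ is a quotient of a sum of copies of $V^{\otimes r}$, and $M_m^{(m)}$ is a quotient of $V^{\otimes m}$.

\para{Filling systems}
A \emph{$0$-filling system} $E=(e_1,\ldots,e_{2g})$ is an isotopy class of ordered collections of arcs based at $\ast$ that cut $S$ into one polygon. Orient the arcs. The boundary of the polygon then spells a cyclic word in which each $e_i$ and each $e_i^{-1}$ occurs once. Let $H=H^1(S;\Z)$, and let $c_1,\ldots,c_{2g}\in H$ be the basis dual to the arcs. The cup product $\langle c_i,c_j\rangle$ is the exponent sum of $e_j$ in the part of the word running from $e_i$ to $e_i^{-1}$.

Conversely, if this rule assigns a nonsingular matrix to such a word, then the word comes from a $0$-filling system. Indeed, the glued polygon then has genus $g$, and so has one vertex. The system is unique up to the action of $G$.

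A \emph{cut} of $E$ is a way of writing its cyclic word as $uv$ with $u$ and $v$ nonempty. It determines a diagonal $d$ of the polygon, homotopic to $u$. Evaluation on $d$ is a functional $\eta\colon H\to\Z$, and $\eta(c_i)$ is the exponent sum of $e_i$ in $u$.

\begin{theorem}[{Broaddus \cite[Proposition 3.3]{Br}}]\label{theorem:broaddus}
The $G$-module $\St_g$ is the abelian group generated by the classes $[E]$ of $0$-filling systems, subject to the following relations. The class $[E]$ is alternating in the arcs and independent of their orientations, and for each cut
\begin{equation}\label{eq:broaddus}
[e_1,\ldots,e_{2g}]=\sum_{i\,:\,\eta(c_i)\neq0}[e_1,\ldots,e_{i-1},d,e_{i+1},\ldots,e_{2g}].
\end{equation}
\end{theorem}

\noindent Relation \eqref{eq:broaddus} is the boundary of the $1$-filling system $(d,e_1,\ldots,e_{2g})$. It is a tautology if $u$ or $v$ has length one.

\para{Cocycles}
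Fix a commutative ring $R$ and an integer $N$. A \emph{cocycle of degree $r$} is a $G$-equivariant homomorphism
\[F\colon\St_g\to\Sym^r_R(H\otimes R^N).\]
We view each $c\in H$ as an $N$-tuple of elements of $H\otimes R^N$, and the arguments of all polynomials below are $N$-tuples. When $N=r$, the cocycles that are linear in each of the $N$ coordinates are called \emph{multilinear}. They form the group $\Hom(C(V^{\otimes r}),R)$.

A sequence $c_1,c_2,\ldots$ in $H$ is a \emph{chain} if $\langle c_j,c_{j+1}\rangle=1$ and $\langle c_i,c_j\rangle=0$ for $|i-j|>1$. A $0$-filling system is \emph{standard} if its word is
\[e_1\,(e_2e_1^{-1})(e_3e_2^{-1})\cdots(e_{2g}e_{2g-1}^{-1})\,e_{2g}^{-1}.\]
Its dual basis is a chain, so
\begin{equation}\label{eq:pq}
p_i=c_1+c_3+\cdots+c_{2i-1},\qquad q_i=c_{2i}
\end{equation}
is a symplectic basis with $\langle p_i,q_i\rangle=1$. The standard systems form one $G$-orbit. A cocycle $F$ therefore has an associated polynomial $\psi$, of degree $r$, such that
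\[F(E)=\psi(p_1,q_1;\ldots;p_g,q_g)\qquad\text{for every standard }E.\]

A polynomial in $g$ arguments satisfies the \emph{shuffle relations} if, for each $0<h<g$, its sum over all $\binom gh$ shuffles of the first $h$ arguments with the last $g-h$ is zero. Regard the polynomial as a combination of words of length $g$ whose letters are monomials. Then Lie elements satisfy the shuffle relations. The converse holds over $\Q$, and over any ring if no letter is repeated in a word \cite{Re}.

\section{Relations in the Steinberg module}
Fix a cocycle $F$ with polynomial $\psi$. Given $\eta\colon H\to\Z$, call an ordered basis of $H$ \emph{admissible} if it spans the same complete flag as a symplectic basis $p_1,q_1,\ldots,p_g,q_g$ with $\eta(p_i)=1$ and $\eta(q_i)=0$ for all $i$.

\begin{lemma}\label{lemma:flags}
Let $E$ be a $0$-filling system with a cut. Each admissible ordering $c_{\pi(1)},\ldots,c_{\pi(2g)}$ of its dual basis determines its symplectic basis $p_i^\pi,q_i^\pi$ uniquely, and
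\[F(E)=\sum_{\pi\ \mathrm{admissible}}\sgn(\pi)\,\psi(p_1^\pi,q_1^\pi;\ldots;p_g^\pi,q_g^\pi).\]
\end{lemma}

\begin{proof}
We use \eqref{eq:broaddus} to replace the arcs one at a time by new arcs $d_1,d_2,\ldots$. We start with the word $uv$. After $j\geq1$ steps, each term will have a word of the form
\begin{equation}\label{eq:partial}
d_1\,(d_2d_1^{-1})\cdots(d_jd_{j-1}^{-1})\,u\,d_j^{-1}\,v,
\end{equation}
where $u$ and $v$ are words in the remaining old arcs. Let $d_{j+1}$ be the diagonal cutting off $u$. The terms of \eqref{eq:broaddus} correspond to the old arcs $e$ occurring in both $u$ and $v$. Orient $e$ so that $u=u_1eu_2$ and $v=v_1e^{-1}v_2$. The new word has the form \eqref{eq:partial} for $j+1$, with $(v_1u_2,\,u_1v_2)$ in place of $(u,v)$. If $u$ is empty and $v$ is not, there is no such $e$, and cutting off $v$ shows that the term is indeed zero. After $2g$ steps we obtain
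\[[E]=\sum_\pi\sgn(\pi)[E_\pi],\]
where $E_\pi=(d_1,\ldots,d_{2g})$ is standard and $\pi$ runs over the orders in which the arcs can be removed.

It remains to identify these orders. Let $U_l$ be the rational span of $c_{\pi(1)},\ldots,c_{\pi(l)}$. By \eqref{eq:pq}, $\pi$ is admissible exactly when this flag is spanned by a chain $\kappa_1,\ldots,\kappa_{2g}$ with $\eta(\kappa_l)=\delta_{1l}$. Setting $\lambda_0=\eta$ and $\lambda_i=\langle\kappa_i,-\rangle$, these conditions read
\begin{equation}\label{eq:triangular}
\lambda_{i-1}(\kappa_l)=\delta_{il}\qquad(i\leq l).
\end{equation}
They imply that $\lambda_0,\ldots,\lambda_{l-1}$ is a basis of $U_l^*$. So they determine $\kappa_1,\kappa_2,\ldots$ in turn, which proves uniqueness.

Suppose that the first $j$ steps of $\pi$ have been carried out. In each step the dual vector $e^*$ becomes the dual vector of the new arc, the dual vectors of the other old arcs change by multiples of $e^*$, and the rest are unchanged. Thus $d_1^*,\ldots,d_j^*$ span $U_1\subset\cdots\subset U_j$, and by \eqref{eq:partial} they satisfy \eqref{eq:triangular}. Taking $j=2g$ shows that every order that can be carried out is admissible, with the asserted value of $F(E_\pi)$.

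Conversely, let $\pi$ be admissible and suppose that $j<2g$ steps have been carried out. By uniqueness, $d_i^*=\kappa_i$ for $i\leq j$. The current dual vector $e^*$ of $e=e_{\pi(j+1)}$ is a nonzero element of $U_{j+1}$. By \eqref{eq:partial} it is killed by $\lambda_0,\ldots,\lambda_{j-1}$, so $\lambda_j(e^*)\neq0$. But $\lambda_j(e^*)$ is the exponent sum of $e$ in $u$, so the next step can be carried out.
\end{proof}

In particular $\psi$ determines $F$. The proof also recovers Broaddus's theorem that $\St_g$ is cyclic, so $C(V^{\otimes r})$ is finitely generated.

Admissibility can be tested two vectors at a time. The first two vectors must produce $p_1$ and $q_1$, and the projections of the others to $\{p_1,q_1\}^\perp$ must be admissible there. Suppose that the $c_j$ form a chain. The first two vectors must then be $c_j$ and $c_{j+1}$ for some $j$. Write $s=\eta(c_j)$ and $s'=\eta(c_{j+1})$; these lie in $\{0,\pm1\}$. The possibilities are
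\begin{equation}\label{eq:firstpair}
\begin{aligned}
&(c_j,c_{j+1})&&\text{if }s\neq0, &&\text{giving }(p_1,q_1)=(sc_j,\ sc_{j+1}-s'c_j)&&\text{and sign }+1,\\
&(c_{j+1},c_j)&&\text{if }s'\neq0, &&\text{giving }(p_1,q_1)=(s'c_{j+1},\ sc_{j+1}-s'c_j)&&\text{and sign }-1.
\end{aligned}
\end{equation}
The projection sends $c_{j-1}\mapsto c_{j-1}+c_{j+1}$ and $c_{j+2}\mapsto c_j+c_{j+2}$, and fixes the other remaining vectors. The result is again a chain.

\begin{lemma}\label{lemma:shuffle}
The polynomial $\psi$ satisfies the shuffle relations in the $g$ arguments $(p_i,q_i)$.
\end{lemma}

\begin{proof}
Let $w'$ be a standard word of genus $h$, rotated so that it ends with $e_1'$. Let $w''$ be a standard word of genus $g-h$ in different letters, and let $E$ have word $w'w''$. The cut $u=w'$ shows that $[E]=0$.

Now use the cut $u=e_1'e_1''$. The dual basis consists of two orthogonal chains, and $\eta$ is $1$ on the first vector of each and $0$ on the others. An admissible order must begin with the first two vectors of one chain, and projecting leaves a configuration of the same kind. So the terms in Lemma~\ref{lemma:flags} are the shuffles of the two symplectic bases \eqref{eq:pq}, all with sign $+1$.
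\end{proof}

\para{An algebra of derivations}
A \emph{site} is a pair $(\epsilon,z)$, where $\epsilon\in\{0,1\}$ is its \emph{color} and $z$ is an $N$-tuple of variables. Let $\A_k$ be the $R$-module of functions of $k+1$ sites $(\epsilon_0,z_0),\ldots,(\epsilon_k,z_k)$ that are polynomial in the $z_j$. Denoting sites by their indices, we make $\A=\bigoplus_k\A_k$ into an algebra by
\[(PQ)(0,\ldots,k+l)=P(0,\ldots,k)\,Q(k,\ldots,k+l).\]
It is freely generated by the algebra $\A_0$ and the constant function $x=1\in\A_1$.

For a polynomial $\phi(p,q)$, let $D_\phi$ be the derivation of $\A$ that kills $\A_0$ and satisfies
\begin{equation}\label{eq:D}
D_\phi x=s^2\phi(sa,\,sa'-s'a)-s'^2\phi(s'a',\,sa'-s'a)\in\A_3,
\end{equation}
where
\[a=z_2-z_0,\qquad a'=z_3-z_1,\qquad s=\epsilon_2-\epsilon_0,\qquad s'=\epsilon_3-\epsilon_1.\]
Explicitly, for $P\in\A_k$ we have
\begin{equation}\label{eq:Dexplicit}
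(D_\phi P)(0,\ldots,k+2)=\sum_{j=1}^k(D_\phi x)(j-1,j,j+1,j+2)\,P(0,\ldots,j-1,j+2,\ldots,k+2).
\end{equation}
Expand $\psi=\sum\phi_1(p_1,q_1)\cdots\phi_g(p_g,q_g)$ and define $\psi(D)=\sum D_{\phi_1}\cdots D_{\phi_g}$. Let $f(z_0,\ldots,z_{2g+1})$ be the result of substituting $p_i=z_{2i}-z_0$ and $q_i=z_{2i+1}-z_{2i-1}$ into $\psi$.

\begin{proposition}\label{prop:relation}
The function $\psi(D)x\in\A_{2g+1}$ vanishes at the four colorings with $\epsilon_{j-1}=\epsilon_{j+1}$ for all $j$. At every other coloring it equals $f$.
\end{proposition}

\begin{proof}
The first claim is clear from \eqref{eq:D} and \eqref{eq:Dexplicit}. Given any other coloring, we will construct a $0$-filling system $E$ with a cut such that the dual basis is a chain and $\eta(c_j)=\epsilon_{j+1}-\epsilon_{j-1}$.

Put $\sigma_j=2\epsilon_j-1$. We build $u$ and $v$ in stages. After stage $j$, the letter $e_j^{\sigma_j}$ will be the last letter of $u$ if $\epsilon_j=\epsilon_{j+1}$, and the first letter of $v$ otherwise. At stage $0$ there is only an auxiliary letter $e_0^{\sigma_0}$, placed according to this rule. To pass to stage $j+1$, make the replacement
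\[e_j^{\sigma_j}\longmapsto e_{j+1}^{-\sigma_j}\,e_j^{\sigma_j}\,e_{j+1}^{\sigma_j}.\]
The new letter next to the junction of $u$ and $v$ is $e_{j+1}^{\sigma_{j+1}}$. If $\epsilon_{j+2}\neq\epsilon_j$, move it across the junction. The exponent sum of $e_{j+1}$ in $u$ is $-\sigma_j$ if the letter was moved and $0$ if not. In both cases it equals $\epsilon_{j+2}-\epsilon_j$. Among the earlier letters, $e_{j+1}$ is linked only with $e_j$, and $\langle c_j,c_{j+1}\rangle=1$ for $j\geq1$. After stage $2g$, erase $e_0^{\sigma_0}$. The intersection matrix of a chain of length $2g$ is nonsingular, so $uv$ is the word of a $0$-filling system $E$. Since $\eta\neq0$, both $u$ and $v$ are nonempty.

Substitute $c_j=z_{j+1}-z_{j-1}$. The two cases in \eqref{eq:firstpair} are the two terms of \eqref{eq:D}, and projecting away from $c_j$ and $c_{j+1}$ amounts to deleting the sites $j$ and $j+1$. By \eqref{eq:Dexplicit} and induction on the length of the chain, the sum in Lemma~\ref{lemma:flags} is the value of $\psi(D)x$ at our coloring. On the other hand, for the cut $u=e_1$ of the same system only the identity order is admissible. This gives $F(E)=f$.
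\end{proof}

We record two special cases, in each of which only one order is admissible. Define
\[\psi_0(y_1,\ldots,y_g)=\psi(y_1,0;\ldots;y_g,0).\]
If only site $0$ has color $1$, we get $(-1)^r\psi=\psi$. Thus
\begin{equation}\label{eq:parity}
2F=0\qquad\text{if $r$ is odd.}
\end{equation}
If only site $2g+1$ has color $1$, the admissible order is the reversal. Setting every $p_i$ to zero, we get
\begin{equation}\label{eq:reverse}
\psi(0,q_1;\ldots;0,q_g)=(-1)^g\,\psi_0(q_g,\ q_g+q_{g-1},\ \ldots,\ q_g+\cdots+q_1).
\end{equation}

\section{Proof of Theorem~\ref{theorem:twisted}}

\para{Degrees below $g$}
For $P\in\A_k$, let $\Sigma P$ be the sum of $(-1)^{\epsilon_1+\cdots+\epsilon_{k-1}}P$ over all colorings with $\epsilon_0=\epsilon_k=0$. When $k=2g+1$, the only exceptional coloring of Proposition~\ref{prop:relation} in this sum is the zero coloring. Therefore
\begin{equation}\label{eq:alternating}
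f=-\Sigma\,\psi(D)x.
\end{equation}

\begin{proposition}\label{prop:vanishing}
If every monomial of $\psi$ has total degree less than $g$ in $q_1,\ldots,q_g$, then $F=0$.
\end{proposition}

\begin{proof}
Let $I\subset\A$ be the two-sided ideal generated by $x^2$, and set $I^l=\A$ for $l\leq0$. The module $I\cap\A_k$ is spanned by the functions that are independent of some site $j$ with $0<j<k$. Hence $\Sigma I=0$. We claim that if $\phi$ is a monomial of degree $d$ in $q$, then
\begin{equation}\label{eq:order}
D_\phi(I^l)\subset I^{l+1-d}\qquad\text{for all }l.
\end{equation}
This gives $\psi(D)x\in I$, so the proposition follows from \eqref{eq:alternating}.

Every derivation sends $I^l$ into $I^{l-1}$, which proves \eqref{eq:order} for $d\geq2$.

If $d=0$, write $\phi=\chi(p)$. Then $D_\phi x=[\Omega,x]$, where $\Omega=s^2\chi(sa)\in I\cap\A_2$. Thus $D_\phi x\in I$ and $D_\phi(x^2)=[\Omega,x^2]\in I^2$, and \eqref{eq:order} follows from the Leibniz rule.

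If $d=1$, write $\phi=\chi(p)\ell(q)$ with $\ell$ linear. Then
\[D_\phi x=\big(s^2\chi(sa)-s'^2\chi(s'a')\big)\big(s\ell(a')-s'\ell(a)\big).\]
This is the sum of two expressions of the form
\[K(0,2)\big(h(3)-h(1)\big)+\big(h(2)-h(0)\big)K(1,3).\]
In the first, $K(0,2)=s^3\chi(sa)$ and $h=\ell(z)$. In the second, $K(0,2)=-s^2\chi(sa)\ell(a)$ and $h=\epsilon$. The terms $K(0,2)h(3)$ and $h(0)K(1,3)$ lie in $I$. The other two terms add up to $[x,\Omega]$, where $\Omega=K(0,2)h(1)\in\A_2$. So $D_\phi x\equiv[x,\Omega']$ modulo $I$ for some $\Omega'$. It follows that $D_\phi(x^2)\equiv[x^2,\Omega']\equiv0$ modulo $I$. Thus $D_\phi$ preserves $I$ and all its powers.
\end{proof}

In particular, every cocycle of degree $r<g$ is zero. Taking $R=\F_p$ for each prime $p$ shows that the finitely generated group $C(V^{\otimes r})$ vanishes. This is the first assertion of Theorem~\ref{theorem:twisted}.

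\para{The essential part}
For a polynomial $P(y_1,\ldots,y_k)$, let $P^\ess$ be the sum of those of its terms that involve every $y_i$. We will show that $\psi_0^\ess$ determines $\psi_0$.

Let $\zeta_1,\ldots,\zeta_g$ be $N$-tuples of indeterminates, and put $\zeta_0=0$. Let $\B$ be the free associative $R[\zeta]$-algebra on $Y_0,\ldots,Y_g$, and let $Y=Y_0+\cdots+Y_g$. Define
\[\widehat P=\sum_{0\leq i_1,\ldots,i_k\leq g}P(\zeta_{i_1},\ldots,\zeta_{i_k})\,Y_{i_1}\cdots Y_{i_k}\in\B.\]
For $i\neq j$, let $t_{ij}$ be the derivation of $\B$ that sends $Y_i\mapsto[Y_i,Y_j]$ and $Y_j\mapsto[Y_j,Y_i]$ and kills the other generators. For $j\geq1$, let $\rho_j(B)=Y_jB+t_{0j}B$. Let $\N\subset\B$ be the smallest submodule that contains $1$ and is stable under the $\rho_j$ and the $t_{ij}$ with $i,j\geq1$.

Given a symmetric matrix $(\mu_{ij})_{0\leq i,j\leq g}$ with $\mu_{00}=0$, the operator $\sum_j\mu_{0j}\rho_j+\sum_{0<i<j}\mu_{ij}t_{ij}$ preserves $\N$. It sends an element with coefficients $B_{i_1\cdots i_{k-1}}$ to the element with coefficients
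\begin{equation}\label{eq:coefficients}
\sum_{l=1}^k\big(\mu_{i_{l-1}i_l}-\mu_{i_li_{l+1}}\big)B_{i_1\cdots i_{l-1}i_{l+1}\cdots i_k}.
\end{equation}
Here $i_0=0$, and the term $\mu_{i_ki_{k+1}}$ is omitted.

\begin{lemma}\label{lemma:essential}
\leavevmode
\begin{enumerate}
\item[(i)] If $F$ has positive degree, then $\widehat\psi_0\in\N$.
\item[(ii)] If $P(y_1,\ldots,y_g)$ satisfies $\widehat P\in\N$ and $P^\ess=0$, then $P=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Map $\A_{2k+1}$ to $\B$ as follows. To obtain the coefficient of $Y_{i_1}\cdots Y_{i_k}$, set site $0$ and all odd sites to $(0,0)$, and set site $2l$ to $(\min(i_l,1),\zeta_{i_l})$. By \eqref{eq:D} and \eqref{eq:Dexplicit}, this map carries $D_\phi$ to the operator \eqref{eq:coefficients} with $\mu_{0j}=\mu_{j0}=\phi(\zeta_j,0)$ for $j\geq1$ and all other entries zero. It sends $x$ to $1$, so it sends $\psi(D)x$ into $\N$. By Proposition~\ref{prop:relation} the image of $\psi(D)x$ is $\widehat\psi_0$. Indeed, the only word with an exceptional coloring is $Y_0^g$, and $\psi_0(0,\ldots,0)=0$.

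(ii) For $j\geq1$ put $\tau_j=\rho_j+\sum_{i\geq1,\,i\neq j}t_{ij}$. Then
\[\tau_jB=BY_j+\partial_jB,\]
where $\partial_j$ is the derivation that sends $Y_j\mapsto[Y_j,Y]$ and kills the other generators. For distinct $i,j,l\geq1$ we have
\[[t_{ij},\tau_l]=0,\qquad[t_{ij},\tau_i]=[\tau_j,\tau_i].\]
The first identity follows from $t_{ij}Y=0$. In the second, each side is right multiplication by $[Y_i,Y_j]$ plus the derivation that sends $Y_i\mapsto[Y_i,[Y_j,Y]]$ and $Y_j\mapsto-[Y_j,[Y_i,Y]]$ and kills the other generators.

Since $t_{ij}1=0$, the span of the elements $\tau_{j_1}\cdots\tau_{j_k}1$ is stable under the $t_{ij}$ with $i,j\geq1$. It is then stable under the $\rho_j$, so it equals $\N$. Modulo the two-sided ideal $(Y)$ we have $\tau_{j_1}\cdots\tau_{j_k}1\equiv Y_{j_k}\cdots Y_{j_1}$, and these words form a basis of $\B/(Y)$. Hence $\N\cap(Y)=0$.

A monomial of $P$ that does not involve $y_l$ contributes to $\widehat P$ a product whose $l$-th factor is $Y$. So if $P^\ess=0$, then $\widehat P\in\N\cap(Y)=0$. The coefficient of $Y_1\cdots Y_g$ now shows that $P=0$.
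\end{proof}

\begin{corollary}\label{cor:degreeg}
A cocycle $F$ of degree $g$ is determined by $\psi_0^\ess$. Suppose that $F$ is multilinear, and let the symmetric group $\Sg_g$ permute the factors of $V^{\otimes g}$.
\begin{enumerate}
\item[(i)] If $F$ is $\Sg_g$-invariant, it is determined by one element $\beta\in R$ with $2\beta=0$. It vanishes unless $g$ is a power of $2$.
\item[(ii)] If $F$ is $\Sg_g$-alternating, $R=\Q$ and $g\geq3$, then $F=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\psi_0^\ess=0$, then $\psi_0=0$ by Lemma~\ref{lemma:essential}. By \eqref{eq:reverse}, $\psi$ then has no monomial in the $q_i$ alone, so $F=0$ by Proposition~\ref{prop:vanishing}.

In the multilinear case $\psi_0^\ess$ has one coefficient $\beta_\pi$ for each $\pi\in\Sg_g$, and it satisfies the shuffle relations by Lemma~\ref{lemma:shuffle}. In (i) all the $\beta_\pi$ equal some $\beta$, so $\binom gh\beta=0$ for $0<h<g$. The greatest common divisor of these binomial coefficients is $p$ if $g$ is a power of a prime $p$, and is $1$ otherwise. If $g$ is odd we also have $2\beta=0$ by \eqref{eq:parity}. This proves (i). In (ii) we have $\beta_\pi=\sgn(\pi)\beta$, and the shuffle relation with $h=2$ reads $\lfloor g/2\rfloor\beta=0$.
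\end{proof}

\para{Cocycles modulo $2$}
Now let $R=\F_2$. Call a complete flag $U_\bullet$ in $H/2H$ \emph{symplectic} if every $U_{2i}$ is nondegenerate. The radical of $U_{2i-1}$ then contains a unique nonzero vector $p_i$. Given a homogeneous polynomial $\theta(y_1,\ldots,y_g)$, define
\[F_\theta(E)=\sum\theta(p_1,\ldots,p_g),\]
where the sum is over the orderings of the dual basis of $E$ that span a symplectic flag mod $2$.

\begin{lemma}\label{lemma:construction}
If $\theta$ satisfies the shuffle relations, then $F_\theta$ is a cocycle. If moreover $\theta$ is nonzero and additive in each $y_i$, then $F_\theta\neq0$.
\end{lemma}

\begin{proof}
Equivariance is clear, and we must check \eqref{eq:broaddus}. Suppose first that $\eta\neq0$. The $2g+1$ vectors $d,e_1,\ldots,e_{2g}$ are then nonzero in $V/2V$, and the systems in \eqref{eq:broaddus} are exactly the subfamilies that are bases. So the terms to be summed are indexed by ordered bases drawn from these vectors. Passing to annihilators and reversing the order, each term depends only on the flag spanned by its basis in $V/2V$. If the omitted vector first enters this flag at step $j$, exchange it with the $j$-th vector. This pairs off terms with the same flag, as in the usual relation among modular symbols \cite{AR}. The sum is therefore zero.

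If $\eta=0$, then $u$ and $v$ have no letter in common, so the dual basis splits into two nonempty orthogonal parts. The symplectic orderings are obtained by shuffling symplectic orderings of the parts, two vectors at a time. Thus $F_\theta(E)=0$ by the shuffle relations.

For a polynomial $\chi$, let $\overline D_\chi$ be the derivation of $\A$ that kills $\A_0$ and sends $x\mapsto\chi(a)+\chi(a')$. Removing two vectors at a time from a chain, as in Proposition~\ref{prop:relation}, shows that the polynomial $f$ of $F_\theta$ is $\theta(\overline D)x$. Restrict functions of $z_0,\ldots,z_{2k+1}$ by setting $z_{2l}=y_l$ for $l\geq1$ and setting the other variables to $0$. Put $y_0=0$. If $\chi$ is additive, then $\overline D_\chi$ becomes
\[P\longmapsto\chi(y_k-y_{k-1})P(y_1,\ldots,y_{k-1})+\sum_{l<k}\chi(y_{l+1}-y_{l-1})P(y_1,\ldots,y_{l-1},y_{l+1},\ldots,y_k).\]
The $l$-th summand does not involve $y_l$, so the essential part of the right side is $\chi(y_k)P^\ess$. Hence for every $\theta$ that is additive in each variable,
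\begin{equation}\label{eq:theta}
\text{the restriction of $\theta(\overline D)x$ has essential part $\theta(y_g,\ldots,y_1)$.}
\end{equation}
This proves the second claim.
\end{proof}

By Corollary~\ref{cor:degreeg}, the multilinear cocycles of degree $g$ over $\F_2$ inject into the multilinear part of the free Lie algebra on $g$ letters. Lemma~\ref{lemma:construction} gives an injection in the other direction. So both spaces have dimension $(g-1)!$, which finishes the proof of Theorem~\ref{theorem:twisted}.

\section{Proof of Theorem~\ref{theorem:main}}\label{section:main}
By \eqref{eq:duality} we must study $C(M_m)$ for $m=b+n-1$. Theorem~\ref{theorem:twisted} and right exactness give
\begin{equation}\label{eq:lowpieces}
C\big(M_m/M_m^{(g)}\big)=0.
\end{equation}
If $m<g$ then $M_m^{(g)}=0$, and (i) follows.

\para{The upper bound in (ii)}
The point-pushing subgroup acts trivially on $\St_g$ and $V$, and acts on $\pi_1(S,\ast)$ by inner automorphisms. The loops $\alpha\beta$ and $\beta\alpha$ are conjugate, and \eqref{eq:simplices} gives
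\[[\alpha\beta|ij]-[\beta\alpha|ij]=[\alpha|i][\beta|j]-[\beta|i][\alpha|j].\]
Multiply this by one-letter factors in the remaining letters; these depend only on homology classes. We conclude that for every $m$,
\begin{equation}\label{eq:symmetric}
C(V^{\otimes m})\to C(M_m)\quad\text{factors through}\quad C(\Sym^mV).
\end{equation}
For $m=g$ this map is onto by \eqref{eq:lowpieces}. By Corollary~\ref{cor:degreeg}(i), the group $\Hom(C(\Sym^gV),\Z/k)$ has order at most $2$ for every $k$, and it is trivial unless $g$ is a power of $2$. The same is then true of the finitely generated group $C(\Sym^gV)$, and so of $C(M_g)$.

\para{The lower bounds}
Let $\omega$ be a closed $1$-form on $S$. The wedge product of its $m$ pullbacks to $S^m$ vanishes on each of the submanifolds making up $\Delta$, so it can be integrated over classes in $M_m$. Letting $\omega$ range over the harmonic forms, we obtain a homomorphism $M_m\to\Sym^m(V\otimes\R)$ with
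\[[\alpha_1|w_1]\cdots[\alpha_r|w_r]\longmapsto\prod_i\frac{\alpha_i^{|w_i|}}{|w_i|!}.\]
This formula shows that the map is $G$-equivariant and that its image is the $m$-th divided power of $V$. The dual of this lattice is $\Sym^mH$. So any nonzero cocycle of degree $m$ with $R=\F_2$ and $N=1$ yields a surjection $C(M_m)\to\Z/2$.

Lemma~\ref{lemma:construction} supplies such cocycles, since $y$ and $y^2$ are additive mod $2$. If $m=g$ is a power of $2$, take $\theta=y_1\cdots y_g$. It satisfies the shuffle relations because $\binom gh$ is even for $0<h<g$. This completes (ii). If $m=g+1$, take
\[\theta=y_1\cdots y_g\sum_{i=1}^g\binom{g-1}{i-1}y_i.\]
This is the Lie element $[y,[y,\ldots,[y,y^2]\ldots]]$ in the letters $y$ and $y^2$. This proves (iii) for $m=g+1$.

Finally, let $m\geq1$, and let $S'$ be the genus $g$ surface with one boundary component and $m$ punctures. The Birman exact sequence gives
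\[H^{4g-1+m}(\Mod_{g,1}^{m+1};\Z)\cong H^{4g-2+m}\big(\Mod_{g,1}^m;H^1(S';\Z)\big).\]
Evaluation on a small loop around the first puncture is an equivariant surjection $H^1(S';\Z)\to\Z$. Cohomology is right exact in the top degree, so $C(M_{m+1})$ surjects onto $C(M_m)$. Part (iii) follows by induction.

\section{Proof of Theorem~\ref{theorem:rational}}\label{section:rational}
The cases $n\leq g+1$ follow from Theorem~\ref{theorem:main} and \eqref{eq:duality}. It remains to prove that $C(M_{g+1})\otimes\Q=0$. By \eqref{eq:lowpieces}, only the layers with $r=g$ and $r=g+1$ factors can contribute. By \eqref{eq:parity}, only the even one of these does.

\para{Odd genus}
By \eqref{eq:symmetric} it is enough to show that a cocycle $F$ of degree $g+1$ with $R=\Q$ and $N=1$ is zero. We first show that $\psi_0=0$.

Let $\mathcal P$ be the space of homogeneous polynomials $P(y_1,\ldots,y_g)$ of degree $g+1$ that satisfy the shuffle relations and have $\widehat P\in\N$. It contains $\psi_0$. For $P\in\mathcal P$, the polynomial $P^\ess$ is a Lie element in $g-1$ letters $y$ and one letter $y^2$, and such elements form a line. So $\dim\mathcal P\leq1$ by Lemma~\ref{lemma:essential}. Lemma~\ref{lemma:shuffle} gives $\psi(0,1;\ldots;0,1)=0$, so \eqref{eq:reverse} gives $\psi_0(1,2,\ldots,g)=0$. It therefore suffices to find $P\in\mathcal P$ with $P(1,2,\ldots,g)\neq0$.

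We use the coordinates $q_l=y_l-y_{l-1}$, where $y_0=0$. For a polynomial $Q(q_1,\ldots,q_{k-1})$, define
\begin{align*}
TQ&=(2q_1+\cdots+2q_{k-1}+q_k)\,Q-\sum_{l<k}(q_l+q_{l+1})\,Q(q_1,\ldots,q_l+q_{l+1},\ldots,q_k),\\
T'Q&=q_k^2\,Q+\sum_{l<k}(q_l^2-q_{l+1}^2)\,Q(q_1,\ldots,q_l+q_{l+1},\ldots,q_k).
\end{align*}
Under $Q\mapsto\widehat Q$ these become the operators \eqref{eq:coefficients} with $\mu_{ij}=\zeta_i+\zeta_j$ and $\mu_{ij}=(\zeta_i-\zeta_j)^2$, respectively. Let $P=(\operatorname{ad}_T^{g-1}T')(1)$. It has degree $g+1$, and $\widehat P\in\N$. Each operator \eqref{eq:coefficients} is left multiplication by a Lie element plus a derivation preserving Lie elements, and operators of this form are closed under commutators. So $\widehat P$ is a Lie element, and hence $P\in\mathcal P$.

Map polynomials linearly to $\Q[u_0,u_1,\ldots]$ by $q_1^{i_1}\cdots q_k^{i_k}\mapsto u_{i_1}\cdots u_{i_k}$. Then $T'$ becomes multiplication by $u_2$. The operator $T$ becomes $u_1+\delta$, where $\delta$ is the derivation
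\[\delta u_i=2u_0u_{i+1}-\sum_j\binom{i+1}{j}u_ju_{i+1-j}.\]
We have $\delta u_1=-2u_1^2$ and $\delta u_2=-6u_1u_2$, so $P$ maps to
\[\delta^{g-1}u_2=(-2)^{g-1}\frac{(g+1)!}{2}\,u_1^{g-1}u_2.\]
Setting every $u_i$ to $1$ shows that $P(1,2,\ldots,g)\neq0$. Thus $\psi_0=0$.

Now suppose that $F\neq0$. Scale it so that $\psi$ has integer coefficients, not all even, and reduce \eqref{eq:alternating} mod $2$. In \eqref{eq:Dexplicit}, summing over the colors of the sites $j$ and $j+1$ makes $(s,s')$ run over $\F_2^2$, whatever the other colors are. So $\Sigma$ carries $D_\phi$ to the derivation
\[x\longmapsto\phi(a,a')+\phi(a',a)+\phi(a,a+a')+\phi(a',a+a').\]
This is zero if $\phi$ does not involve $q$. Since $\psi$ has degree $g+1$, the factors of any surviving monomial are among $q$, $q^2$ and $pq$. These give $\overline D_y$, $\overline D_{y^2}$ and $\overline D_{y^2}$, respectively. Hence $f\equiv\theta(\overline D)x$ for some $\theta$ that is additive in each variable. As $\psi_0=0$, \eqref{eq:theta} gives $\theta=0$. So $f\equiv0$ mod $2$, a contradiction.

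\para{Even genus}
Here $g\geq4$. Let $L=\Hom(C(V^{\otimes g}),\Q)$. By Corollary~\ref{cor:degreeg}, $L$ has no nonzero $\Sg_g$-invariant or $\Sg_g$-alternating vectors.

Let $\ell\colon C(M_{g+1})\to\Q$ be a homomorphism. It vanishes on the image of $C(M_{g+1}^{(g+1)})$. For nonempty words $w_1,\ldots,w_g$ that together use each of $1,\ldots,g+1$ once, the products $[\alpha_1|w_1]\cdots[\alpha_g|w_g]$ therefore define an element $\ell(w_1,\ldots,w_g)\in L$. Exactly one of the words has two letters, and $\Sg_g$ acts by permuting the $g$ slots. By \eqref{eq:lowpieces} it suffices to show that all these elements vanish.

Apply \eqref{eq:simplices} to the identity $(\gamma\alpha\gamma^{-1})\gamma=\gamma\alpha$. Modulo products of three or more factors, we get
\[[\gamma\alpha\gamma^{-1}|w]-[\alpha|w]\equiv\sum_{\substack{w=w'w''\\ w',w''\neq\emptyset}}\big([\gamma|w'][\alpha|w'']-[\gamma|w''][\alpha|w']\big).\]
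Point-pushing a product with $g-1$ factors thus gives the first two relations below, and the third comes from \eqref{eq:simplices}:
\begin{align}
\ell(i,j,kl)-\ell(j,i,kl)&=\ell(l,ij,k)-\ell(k,ij,l),\label{eq:R1}\\
\ell(i,jk)-\ell(jk,i)&=\ell(k,ij)-\ell(ij,k),\label{eq:R2}\\
\ell(ij)&=-\ell(ji).\label{eq:R3}
\end{align}
The displayed words may occupy any ordered choice of slots, with fixed single letters in the other slots.

Let $A_{abc}(ij,kl)$ be the left side of \eqref{eq:R1} in the slots $a,b,c$. That relation says $A_{abc}(ij,kl)=A_{cab}(kl,ij)$. Applying it twice gives $A_{abc}(ij,kl)=A_{bca}(ij,kl)$. So if $\xi=\ell(w_1,\ldots,w_g)$ has its two-letter word in slot $c$, then for any other slots $a,b$,
\begin{equation}\label{eq:S3}
\xi-(a\,b)\xi\quad\text{is alternating under permutations of }a,b,c.
\end{equation}

Choose a fourth slot $d$, and decompose $L$ into irreducibles under the group $\Sg_4$ permuting $a,b,c,d$. The representations $(4)$, $(3,1)$ and $(2,2)$ have no $\Sg_3$-alternating vectors, so $\xi-(a\,b)\xi$ has no component in them. The representation $(2,1,1)$ is the sign twist of $\{v\in\Q^4:\sum v_i=0\}$. For a component $v$ of $\xi$ of this type, \eqref{eq:S3} gives
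\[v_a+v_b=v_a+v_d=v_b+v_d=2v_c,\]
so $v=0$. Hence $\xi-(a\,b)\xi$ is $\Sg_4$-alternating. As $d$ was arbitrary, it is $\Sg_g$-alternating, and so it is zero. Thus $\ell(w_1,\ldots,w_g)$ is symmetric in its single letters.

Finally, consider $\ell(i,jk,l)-\ell(jk,i,l)$. It is alternating in $i,j,k$ by \eqref{eq:R2} and \eqref{eq:R3}, and we have just shown that it is symmetric in $i,l$. All transpositions in $\Sg_4$ are conjugate, so it vanishes. Each $\ell(w_1,\ldots,w_g)$ is therefore $\Sg_g$-invariant, and hence zero. This completes the proof.

\end{document}
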